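\documentclass[aps,prd,reprint,nofootinbib]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm,mathtools}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}

\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\Sorb}{\mathcal S}
\newcommand{\mr}{\mu_{\rm red}}
\newcommand{\ldB}{\lambda_{\rm dB}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Dynamical Friction on a Binary in an Ultralight Scalar Medium\\
beyond the Leading Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We evaluate the mean energy flux from an eccentric Newtonian binary into an
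isotropic ultralight scalar medium in all eight scale hierarchies identified by
Mitra and Wilson-Gerow. We work in linear response, impose no cutoffs, and bound
the error of each asymptotic formula. In the short-wavelength regime of a slow
medium we determine the nonlogarithmic part of the orbit-averaged flux. It is
universal: in a coherent field of particle mass $\mu$, a body with instantaneous
speed $v_A$ and orbital frequency $\Omega$ has the Coulomb logarithm
$\frac12\ln(2\ee^{\gamma}\mu v_A^2/\Omega)$. Velocity dispersion adds an
explicit term, which is itself logarithmically large when the coherence time is
shorter than the orbital period. One hierarchy previously classified as coherent
therefore has up to twice the coherent flux. In a fast medium a sum rule gives
the flux and torque in the three kinetic hierarchies in elementary form. When
the orbit is larger than the background wavelength, the nonlogarithmic terms
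drive eccentricity growth at a rate independent of $\mu$. We also extend the
quadrupole formula through the coherent--kinetic crossover, and obtain the
instantaneous short-wavelength force, including its finite part, when the
orbital and background speeds are comparable.
\end{abstract}

\maketitle

% ==================================================================
\section{Introduction}
\label{sec:introduction}

Future gravitational-wave detectors will follow compact binaries through enough
cycles to be sensitive to the matter around them. A leading environmental effect
is dynamical friction, the pull exerted on a body by its own gravitational
wake~\cite{Chandrasekhar}. Its strength is usually expressed through a Coulomb
logarithm whose argument is known only up to a constant factor. For an infinite
straight trajectory this is unavoidable, because the wake has no natural end. A
bound orbit supplies its own long-distance scale, and a wave medium supplies a
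short-distance one. For a binary in such a medium the constant has a definite
value.

Ultralight scalar dark matter is the main example. The drag on a body in uniform
motion is known for a coherent field~\cite{Hui} and for a random superposition
of waves~\cite{BarOr,Lancaster}, and finite-wavelength corrections for extended
bodies were recently obtained in Ref.~\cite{Wang}. Circular orbits in a coherent
field have been solved in terms of multipole sums~\cite{Buehler,Berezhiani}. For
general motion, the coefficient of the logarithm was shown to be universal in
Ref.~\cite{Modrekiladze}.

The closest earlier work is that of Mitra and Wilson-Gerow~\cite{MWG}. They gave
an integral for the mean flux from a periodic binary in a random-wave background
and divided its parameter space into the eight hierarchies of
\cref{tab:regimes}. In two of these they obtained the leading flux, which is
quadrupolar. Three more were reduced to the coherent leading logarithm, with an
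undetermined order-unity remainder that was argued to depend on the whole
trajectory. The three kinetic hierarchies were not evaluated, and for one of
them it was left open which momenta dominate.

In this work we evaluate the mean flux of the same model in all eight
hierarchies, including the constant under each logarithm. The results hold for
any fixed eccentricity $e<1$ and mass ratio, and for a general smooth isotropic
velocity distribution.

We first write the flux as a sum of nonnegative terms in \cref{sec:response},
and use this form in \cref{sec:long} to extend the quadrupole formula to a
medium with velocity dispersion.

\Cref{sec:short} treats short wavelengths in a slow medium. We show that the
local straight-line approximation holds separately for every orbital harmonic,
including the lowest. The Coulomb logarithm is then a harmonic series, and its
constant can be read off. The same calculation shows that case 6 does not reduce
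to the coherent result, even at logarithmic order.

A fast medium is considered in \cref{sec:kinetic}, where the harmonics can be
summed exactly. This gives the flux, the torque and the evolution of the
eccentricity. \Cref{sec:force} covers the short-wavelength region between the
slow and fast limits. The master formulas are derived in
Appendix~\ref{app:master}, and the error bounds are proved in
Appendix~\ref{app:errors}.

\begin{table*}[t]
\caption{The eight hierarchies, numbered as in Ref.~\cite{MWG}, and the mean
orbit-averaged flux in each. The scales are defined in \cref{eq:scales}.
\Cref{eq:long,eq:short,eq:kinetic} are uniform across cases 2--4, cases 6--8,
and cases 1, 2, 5, respectively.}
\label{tab:regimes}
\footnotesize
\begin{tabular}{@{}l@{\qquad}l@{\qquad}l@{\qquad}l@{}}
\toprule
No. & Hierarchy & Ref.~\cite{MWG} & This work\\
\midrule
1 & $\lambda_\star\ll a\ll\ldB$ & not evaluated
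  & logarithm and constant, \cref{eq:case15}\\
2 & $a\ll\lambda_\star\ll L_\Omega\ll\ldB$ & not evaluated
  & closed form, \cref{eq:case2}\\
3 & $a\ll L_\Omega\ll\lambda_\star\ll\ldB$ & coherent quadrupole
  & dispersion included, \cref{eq:long}\\
4 & $a\ll\ldB\ll\lambda_\star$ & coherent quadrupole
  & recovered from \cref{eq:long}\\
5 & $\lambda_\star\ll\ldB\ll a$ & not evaluated
  & logarithm and constant, \cref{eq:case15}\\
6 & $\ldB\ll\lambda_\star\ll L_\Omega\ll a$ & coherent leading logarithm
  & larger logarithm and constant, \cref{eq:case6}\\
7 & $\ldB\ll L_\Omega\ll\lambda_\star\ll a$ & coherent leading logarithm
  & logarithm and constant, \cref{eq:short-kepler}\\
8 & $\ldB\ll a\ll\lambda_\star$ & coherent leading logarithm
  & logarithm and constant, \cref{eq:short-kepler}\\
\bottomrule
\end{tabular}
\end{table*}

% ==================================================================
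\section{Mean response of an isotropic scalar background}
\label{sec:response}

\subsection{Binary, background, and scales}

We set $\hbar=1$. Two point masses follow the prescribed paths
$\bm x_1=(m_2/M)\bm r$ and $\bm x_2=-(m_1/M)\bm r$, where $M=m_1+m_2$ and
$\mr=m_1m_2/M$. The separation $\bm r(t)$ is a Kepler orbit with semimajor axis
$a$, eccentricity $e<1$ and period $T=2\pi/\Omega$. We write $v=\Omega a$ and
$v_A(t)=|\dot{\bm x}_A(t)|$. An overbar on an orbital quantity denotes its time
average.

The medium is a free Schr\"odinger field of mass $\mu$, treated to linear order
in the potential of the binary. Its unperturbed state is a homogeneous
random-wave ensemble with an isotropic mass distribution $f(u)$ in velocity
space. The mean density is $\bar\rho=\int\dd^3u\,f$, and
$\avg{X}_f=\bar\rho^{-1}\int\dd^3u\,fX$. We take
$f=\bar\rho\,u_\star^{-3}\phi(\bm u/u_\star)$, where the fixed shape
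$\phi\geq0$ is a Schwartz function with $\phi(0)>0$. For a Maxwellian, $u_\star$
is the one-dimensional dispersion. The coherent field is the limit
$u_\star\to0$.

The relevant lengths and dimensionless ratios are
\begin{gather}
\ldB=\frac{1}{\mu v},\qquad
\lambda_\star=\frac{1}{\mu u_\star},\qquad
L_\Omega=\frac{1}{\sqrt{\mu\Omega}},\nonumber\\
\zeta=2\mu\Omega a^2,\qquad
\beta=\frac{\Omega}{\mu u_\star^2}=\frac{\lambda_\star^2}{L_\Omega^2}.
\label{eq:scales}
\end{gather}
Thus $\beta$ is the coherence time of the background in units of $\Omega^{-1}$.
The constants in our error terms may depend on $e$, $m_1/m_2$ and $\phi$.

\subsection{The flux as a positive sum}

With $\omega_n=n\Omega$, expand the source as
\begin{equation}
\Sorb(\bm p,t)=\sum_Am_A\ee^{-\ii\bm p\cdot\bm x_A(t)}
=\sum_n\Sorb_n(\bm p)\,\ee^{-\ii\omega_nt}.
\end{equation}
An isotropic medium is sensitive only to the directional averages
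\begin{equation}
W_n(p)=\avg{|\Sorb_n|^2}_{\hat{\bm p}},\quad
Z_n(p)=\avg{\Sorb_n^*(-\ii\partial_\varphi)\Sorb_n}_{\hat{\bm p}},
\end{equation}
where $\varphi$ is the azimuth of $\bm p$ about the orbital axis $\hat{\bm z}$.

Let $\PP$ and $\TT$ be the fluxes of energy and angular momentum into the
medium, averaged over the orbit and the ensemble. Appendix~\ref{app:master}
gives
\begin{equation}
\PP=32\pi^2G^2\sum_{n\geq1}\omega_n^2
\int_0^\infty\frac{\dd p}{p^3}\,W_n(p)f_n(p),
\label{eq:master}
\end{equation}
where
\begin{equation}
f_n(p)=\frac{1}{2w\kappa}\int_{|w-\kappa|}^{w+\kappa}\!\!uf(u)\,\dd u,
\quad w=\frac{\omega_n}{p},\quad\kappa=\frac{p}{2\mu}.
\label{eq:fn}
\end{equation}
The torque $\TT$ follows by replacing $\omega_nW_n$ with $Z_n$.
\Cref{eq:master} is the mean flux of Ref.~\cite{MWG} with the harmonics $\pm n$
combined. Since $f_n$ is a weighted mean of $f$, every term is nonnegative.

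It is often convenient to decompose the background into shells of fixed speed
$u$. Then $\PP=\avg{\PP_u}_f$, with
\begin{equation}
\PP_u=\frac{8\pi G^2\mu\bar\rho}{u}\sum_{n\geq1}\omega_n
\int_{\DD_n}\frac{\dd p}{p^3}\,W_n(p).
\label{eq:shell}
\end{equation}
The domain $\DD_n$ is defined by $|w-\kappa|<u<w+\kappa$. Set $k=\mu u$ and
$k_\pm=\sqrt{\max(k^2\pm2\mu\omega_n,0)}$. Solving the two inequalities gives
\begin{equation}
\DD_n=(k_+-k,\;k_++k)\setminus[k-k_-,\;k+k_-].
\label{eq:windows}
\end{equation}
These are the boundaries familiar from the Lindhard function~\cite{Lindhard}.
For $k^2\ll\mu\omega_n$ there is one narrow window at $p=\sqrt{2\mu\omega_n}$.
For $k^2\gg\mu\omega_n$ there are two, a Doppler window at $p\simeq\omega_n/u$
and a backscattering window at $p\simeq2k$.

For a Maxwellian, let $z_n=n\beta/2$. Then
$f_n=f(0)\,\ee^{-(w^2+\kappa^2)/2u_\star^2}\sinh(z_n)/z_n$. The substitution
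$p^2=2\mu\omega_n\ee^{s}$ turns the exponent into $-z_n\cosh s$, so that
\begin{equation}
\int_0^\infty\frac{\dd p}{p}\,p^{2\nu}f_n(p)
=f(0)(2\mu\omega_n)^\nu\,\frac{\sinh z_n}{z_n}K_\nu(z_n),
\label{eq:bessel}
\end{equation}
where $K_\nu$ is a modified Bessel function.

% ==================================================================
\section{Long-wavelength dissipation with velocity dispersion}
\label{sec:long}

In cases 2--4 both $\zeta$ and $a/\lambda_\star$ are small. The mass dipole
vanishes, and the leading source is the quadrupole~\cite{MWG},
\begin{equation}
W_n\simeq\frac{\mr^2(pa)^4}{60}Q_n,\qquad
Q_n=2\widetilde I_n^{ij}\widetilde I_{-n}^{ij}+|\widetilde I_n^{ii}|^2.
\end{equation}
Here $\widetilde I_n^{ij}$ is the $n$th harmonic of $r^ir^j/a^2$.
\Cref{eq:windows} gives $\int_{\DD_n}p\,\dd p=2k(k_+-k_-)$, and therefore
\begin{align}
\PP&=\frac{4\pi G^2\mr^2\bar\rho}{v}\,\frac{\zeta^{5/2}}{60}
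\sum_{n\geq1}n^{3/2}Q_n\Theta_n,
\label{eq:long}\\
\Theta_n&=\frac{\avg{k_+-k_-}_f}{\sqrt{2\mu\omega_n}}.\nonumber
\end{align}
The relative error is $\OO(\zeta+a^2/\lambda_\star^2)$, uniformly in $\beta$
(Appendix~\ref{app:long}). For a Maxwellian, \cref{eq:bessel} with $\nu=1$
yields
\begin{equation}
\Theta_n=\sqrt{8z_n/\pi}\;\sinh(z_n)\,K_1(z_n).
\label{eq:theta}
\end{equation}

At large $\beta$ we have $\Theta_n=1+3/(4n\beta)+\cdots$, and \cref{eq:long}
becomes the coherent quadrupole flux of Ref.~\cite{MWG}. At small $\beta$ each
harmonic is suppressed by $\Theta_n\simeq2\sqrt{n\beta/\pi}$. This is case 2,
for which we obtain a closed form in \cref{sec:kinetic}.

% ==================================================================
\section{Short-wavelength dissipation and the nonlogarithmic term}
\label{sec:short}

We now take $\zeta\gg1$ and $u_\star\ll v$, with $\beta$ arbitrary. This covers
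cases 6--8. We assume at first that the two bodies trace different curves, which
excludes only the equal-mass circular binary.

\subsection{The local limit, harmonic by harmonic}

Let $\bm r_{AB}=\bm x_A(t)-\bm x_B(t-\tau)$. Averaging $|\Sorb_n|^2$ over
directions gives the exact expression
\begin{align}
U_n(p)&\equiv\frac{2pW_n(p)}{\Omega}
=\frac1\pi\sum_{A,B}m_Am_B\,\overline{J_{AB}},\nonumber\\
J_{AB}(t)&=\int_{-T/2}^{T/2}\dd\tau\,\cos(\omega_n\tau)\,
\frac{\sin pr_{AB}}{r_{AB}}.
\label{eq:J}
\end{align}
For $pa\gg1$ the dominant contribution comes from $B=A$ and small $\tau$, where
$r_{AA}\simeq v_A|\tau|$. The integral is then of Dirichlet type, and $U_n$
approaches
\begin{equation}
U_n^{\rm loc}(p)=\sum_Am_A^2\,\overline{v_A^{-1}\,\theta(v_A-w)}.
\label{eq:Uloc}
\end{equation}
The essential point is that this limit requires only large $pa$. It does not
require large $n$. In Appendix~\ref{app:local} we prove that, away from the
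step, the error falls as a power of $pa$ uniformly in $n$. In a slow medium with
$\zeta\gg1$, every momentum in every window $\DD_n$ has $pa\gg1$. We may thus
use \cref{eq:Uloc} down to $n=1$, provided the sum over harmonics is kept
discrete.

In terms of $U_n$, \cref{eq:shell} reads
\begin{equation}
\PP_u=4\pi G^2\bar\rho\sum_{n\geq1}\frac1n\int_{\DD_n}\!\dd\nu_n\,U_n,
\quad
\dd\nu_n=\frac{\mu\omega_n^2}{u}\frac{\dd p}{p^4}.
\label{eq:measure}
\end{equation}
The total weight of a window depends only on $y=2\mu\omega_n/k^2=n/x$, where
$x=\mu u^2/2\Omega$. Integrating over \cref{eq:windows} gives
\begin{equation}
\nu_n(\DD_n)=h(y)\equiv\frac12+\frac{4-3s-s^3}{6y},
\label{eq:h}
\end{equation}
with $s=\sqrt{\max(1-y,0)}$. For $y\geq1$ this is $h=\frac12+\frac{2}{3y}$, and
for $y\leq1$ it is $h=1+\frac{(1-s)^2}{6(1+s)}$. In particular
$\frac12\leq h\leq\frac76$.

For $u\ll v_A$, the step in \cref{eq:Uloc} ends the sum at
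$N_A=2\mu v_A^2/\Omega$. The constant $\frac12$ in $h$ contributes
\begin{equation}
\frac12\sum_{n\leq N_A}\frac1n\simeq\frac12(\ln N_A+\gamma),
\end{equation}
where $\gamma$ is Euler's constant. The rest of $h$ gives a convergent series.
We arrive at
\begin{equation}
\PP=4\pi G^2\bar\rho\sum_Am_A^2\,
\overline{\left(\frac{\ln\Lambda_A+\mathcal R}{v_A}\right)},
\label{eq:short}
\end{equation}
with
\begin{align}
\ln\Lambda_A(t)&=\frac12\ln\frac{2\ee^{\gamma}\mu v_A^2(t)}{\Omega}+\Delta,
\label{eq:LambdaA}\\
\Delta&=\sum_{n\geq1}\frac1n\avg{h(n/x)-\tfrac12}_f .
\label{eq:Delta}
\end{align}
Appendix~\ref{app:sum} shows that, for some $\delta>0$ depending on the orbit
and for every $m>0$,
\begin{equation}
\mathcal R=\OO\!\left[\zeta^{-\delta}+(u_\star/v)^{\delta}
+(u_\star/v)^m\ln\zeta\right].
\label{eq:R}
\end{equation}
The last term accounts for the tail of modes that move as fast as the bodies.
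For a coherent field $\Delta=0$, and $\mathcal R$ vanishes as a power of
$\zeta$.

\Cref{eq:short} is the main result of this section. The nonlogarithmic part of
the averaged flux is as universal as the logarithm. It involves no interference
between the bodies, and the only global property of the orbit that enters
$\Lambda_A$ is the period. This statement concerns the orbit-averaged energy
flux; the instantaneous force does retain memory of the trajectory.

For an equal-mass circular binary, the odd harmonics vanish and each even $W_n$
is four times that of one body. \Cref{eq:short} then holds with
$\Omega\to2\Omega$ in \cref{eq:LambdaA,eq:Delta}, at fixed $v_A$.

\subsection{Eccentric Keplerian orbit}

Let $\xi$ be the eccentric anomaly, $a_1=am_2/M$, $a_2=am_1/M$, and
$\zeta_A=2\mu\Omega a_A^2$. Then $\Omega\,\dd t=(1-e\cos\xi)\dd\xi$ and
$\ln(v_A/\Omega a_A)=\artanh(e\cos\xi)$. Terms odd in $\cos\xi$ average to zero,
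and \cref{eq:short} becomes
\begin{align}
\PP\simeq{}&4\pi G^2\bar\rho\sum_A\frac{m_A^2}{\Omega a_A}\nonumber\\
&\times\left\{\mathcal I(e)
\left[\ln\sqrt{\zeta_A}+\frac\gamma2+\Delta\right]-\mathcal J(e)\right\}.
\label{eq:short-kepler}
\end{align}
In terms of the complete elliptic integrals of modulus $e$,
\begin{align}
\mathcal I(e)&=\frac2\pi\left[2\mathsf K(e)-\mathsf E(e)\right],\\
\mathcal J(e)&=\frac4\pi\int_0^{\pi/2}\dd\xi\,
\frac{e\cos\xi\,\artanh(e\cos\xi)}{\sqrt{1-e^2\cos^2\xi}}\nonumber\\
&=e^2+\tfrac58e^4+\OO(e^6).
\end{align}
For a circular orbit in a coherent field, the logarithm $\ln\sqrt{\zeta_A}$ of
Ref.~\cite{MWG} is completed by the constant $\gamma/2$.

\subsection{Dependence on the coherence time}

For a Maxwellian, \cref{eq:bessel} with $\nu=-3/2$ gives
$\avg{h}_f=\frac12(1-\ee^{-2z_n})(1+1/z_n)$. The series in \cref{eq:Delta} then
sums to
\begin{equation}
\Delta=\frac{\pi^2/6-\mathrm{Li}_2(\ee^{-\beta})}{\beta}
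+\frac12\ln\!\left(1-\ee^{-\beta}\right).
\label{eq:dilog}
\end{equation}
In cases 7 and 8, $\beta\gg1$ and $\Delta\simeq\pi^2/6\beta$ is small. In case
6, $\beta\ll1$ and $\Delta\simeq1+\ln(L_\Omega/\lambda_\star)$ is large.

Case 6 can be evaluated for any $f$. Subtract $\frac12\theta(1-y)$ from
$h-\frac12$ in \cref{eq:Delta}. At large $x$ the subtracted part sums to
$\frac12(\ln x+\gamma)$, and the remainder is a Riemann sum for
\begin{equation}
\frac13\int_0^1\frac{s(1-s)}{(1+s)^2}\,\dd s
+\int_1^\infty\frac{2\,\dd y}{3y^2}=\ln2 .
\end{equation}
As a function of $y$ the integrand has bounded variation, so the error is
$\OO(1/x)$. Hence
\begin{equation}
\ln\Lambda_A=\avg{\ln\frac{2\ee^{\gamma}\mu uv_A}{\Omega}}_f+\OO(\beta).
\label{eq:case6}
\end{equation}

The argument of this logarithm is of order $a/\lambda_\star$, whereas the
coherent one is of order $a/L_\Omega$. Their logarithms differ by a factor that
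approaches two as $\lambda_\star$ decreases toward $\ldB$. In Ref.~\cite{MWG},
case 6 was reduced to the coherent response on the grounds that
$\bm p\cdot\bm u$ is small compared with $\bm p\cdot\bm v$. That comparison
fails when $\bm p$ is nearly perpendicular to $\bm v$, and these are the momenta
that generate the logarithm. For all harmonics with $\omega_n\ll\mu u^2$, the
Doppler shift raises the weight $h$ from $\frac12$ to $1$.

% ==================================================================
\section{Dissipation in the kinetic regimes}
\label{sec:kinetic}

\subsection{A sum rule for the flux and torque}

In cases 1, 2 and 5 both $v/u_\star$ and $\beta$ are small. The speeds that
enter \cref{eq:fn} lie within $w$ of $\kappa$, and we may replace $f_n(p)$ by
$f(p/2\mu)$. The relative error in $\PP$ and $\TT$ is $\OO(v/u_\star+\beta)$,
uniformly in $a/\lambda_\star$ (Appendix~\ref{app:kinetic}). This replacement
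keeps the scalar recoil, so the momentum integral remains convergent.

The medium factor is now independent of $n$, and Parseval's identity performs the
harmonic sum. Since $m_1\dot{\bm x}_1=-m_2\dot{\bm x}_2=\mr\dot{\bm r}$,
\begin{equation}
\sum_{n\geq1}\omega_n^2W_n=\mr^2\,
\overline{\avg{(\bm p\cdot\dot{\bm r})^2
(1-\cos\bm p\cdot\bm r)}_{\hat{\bm p}}}.
\end{equation}
For $\sum_{n\geq1}\omega_nZ_n$, one factor of $\dot{\bm r}$ is replaced by
$\hat{\bm z}\times\bm r$. With $X=pr$, the angular average is
\begin{equation}
\avg{\hat p_i\hat p_j(1-\cos\bm p\cdot\bm r)}_{\hat{\bm p}}
=\tfrac13\left[\Xi\,\delta_{ij}+X\Xi'\,\hat r_i\hat r_j\right],
\end{equation}
where
\begin{align}
\Xi(X)&=1-\frac{3(\sin X-X\cos X)}{X^3}\nonumber\\
&=\frac32\int_0^1\dd c\,(1-c^2)(1-\cos cX)\geq0.
\label{eq:Xi}
\end{align}
Two-center interference of this kind is known in the stopping of ion pairs by an
electron gas~\cite{Arista}. Define
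\begin{align}
\Gamma&=\frac{32\pi^2}{3}G^2\mr f(0),\nonumber\\
\mathcal A(r)&=\int_0^\infty\frac{\dd u}{u}\,\frac{f(u)}{f(0)}\,\Xi(2\mu ur).
\label{eq:A}
\end{align}
The flux is then
$\PP=\Gamma\mr\,\overline{|\dot{\bm r}|^2\mathcal A+r\dot r^2\mathcal A'}$. On a
Kepler orbit,
\begin{equation}
|\dot{\bm r}|^2\mathcal A+r\dot r^2\mathcal A'
=\frac{\dd}{\dd t}\left(\mathcal A\,\bm r\cdot\dot{\bm r}\right)
+\frac{GM}{r}\mathcal A ,
\end{equation}
and the total derivative averages to zero. With $L$ the orbital angular
momentum, we obtain
\begin{equation}
\PP=\Gamma\mr v^2\;\overline{(a/r)\,\mathcal A(r)},
\qquad
\TT=\Gamma L\;\overline{\mathcal A(r)} .
\label{eq:kinetic}
\end{equation}
A single function of the separation controls all three kinetic hierarchies and
the crossovers between them.

\subsection{Closed forms}

\subsubsection*{Case 2: $a\ll\lambda_\star$}

Here $\Xi\simeq X^2/10$. Using $\overline r=a(1+e^2/2)$,
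\begin{equation}
\PP=4\pi G^2\mr^2\bar\rho\,\avg{u^{-1}}_f\,
\frac{\zeta^2}{15}\left(1+\frac{e^2}{2}\right),
\label{eq:case2}
\end{equation}
with relative error $\OO(\beta+a^2/\lambda_\star^2)$. The same expression
follows from the small-$\beta$ limit of \cref{eq:long}, since
$\sum_{n\geq1}n^2Q_n=2+e^2$.

This settles the question left open in Ref.~\cite{MWG}. The momentum integral is
proportional to $\int p\,f(p/2\mu)\,\dd p$, so it is dominated by backscattering
at $p\sim1/\lambda_\star$. The Doppler region $p\sim\Omega/u_\star$ is
negligible, and a purely kinetic response would not give the flux.

\subsubsection*{Cases 1 and 5: $\lambda_\star\ll a$}

Define a speed $u_f$ by
\begin{equation}
\int_0^\infty\frac{\dd u}{u}\left[f(u)-f(0)\,\theta(u_f-u)\right]=0 .
\end{equation}
For a Maxwellian, $u_f=\sqrt2\,\ee^{-\gamma/2}u_\star$. Because
$|1-\Xi|\leq C\min(1,X^{-2})$ and $f(u)-f(0)=\OO(u^2)$, replacing $f$ by this
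step changes $\mathcal A$ by $\OO[(\lambda_\star/r)^2\ln(r/\lambda_\star)]$. We
then use the second form of \cref{eq:Xi}, together with
$\int_0^Y(1-\cos X)\,\dd X/X\to\ln Y+\gamma$ and
$\frac32\int_0^1(1-c^2)\ln c\,\dd c=-\frac43$. To the same accuracy,
\begin{equation}
\mathcal A(r)=\ln(2\mu u_fr)+\gamma-\tfrac43 .
\end{equation}
With $j=\sqrt{1-e^2}$, the two orbital averages are
\begin{equation}
\overline{\frac ar\ln\frac ra}=\ln\frac{1+j}{2},\qquad
\overline{\ln\frac ra}=\ln\frac{1+j}{2}+1-j .
\end{equation}
Therefore
\begin{align}
\PP&=\Gamma\mr v^2\ln\Lambda,\qquad
\TT=\Gamma L\,(\ln\Lambda+1-j),\nonumber\\
\Lambda&=\ee^{\gamma-4/3}\,\mu u_fa\left(1+\sqrt{1-e^2}\right),
\label{eq:case15}
\end{align}
with relative error $\OO(v/u_\star+\lambda_\star^2/a^2)$. The scale $\ldB$ does
not appear, so cases 1 and 5 obey the same law. Logarithmic hardening by fast
classical particles was found by Gould~\cite{Gould} and studied numerically by
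Quinlan~\cite{Quinlan}. \Cref{eq:case15} is its wave counterpart, with the
argument of the logarithm fixed at every eccentricity.

\subsection{Eccentricity evolution}

The orbital energy is $-\mr v^2/2$, and $L\propto\sqrt a\,j$. Balancing these
against \cref{eq:kinetic}, and using $\overline{a/r}=1$, we find
\begin{equation}
\frac{1}{j}\frac{\dd j}{\dd t}
=\frac{\PP}{\mr v^2}-\frac{\TT}{L}
=\Gamma\;\overline{\left(\frac ar-1\right)
\left[\mathcal A(r)-\mathcal A(a)\right]}.
\label{eq:jdot}
\end{equation}
An integration by parts in \cref{eq:A} gives
$f(0)\,r\mathcal A'=-\int_0^\infty f'(u)\,\Xi(2\mu ur)\,\dd u$. If $f$ is
nonincreasing, $\mathcal A$ is increasing and the right side of \cref{eq:jdot}
is negative for all $0<e<1$. At leading order in a fast medium, the mean wake
thus makes the binary more eccentric for every value of $a/\lambda_\star$. In
cases 1 and 5,
\begin{equation}
\frac{\dd e}{\dd t}\simeq\Gamma\,\frac{e(1-e^2)}{1+\sqrt{1-e^2}},
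\label{eq:edot}
\end{equation}
provided $(v/u_\star)\ln\Lambda\ll1$. The logarithm has canceled, and with it
the scalar mass. A leading-logarithmic calculation gives $\dd e/\dd t=0$, so
here the nonlogarithmic terms supply the entire effect.

% ==================================================================
\section{Instantaneous force at comparable speeds}
\label{sec:force}

Between cases 5 and 6 lies the region $\zeta\gg1$ with $u_\star/v$ fixed. There
we can obtain the mean force itself, including its conservative part. Let
$\hat f(q)=\int\dd^3u\,f\ee^{-\ii\bm q\cdot\bm u}$, $\sinc y=\sin y/y$, and
$\bm V_{AB}=\bm r_{AB}/\tau$. Appendix~\ref{app:master} gives the exact
expression
\begin{equation}
\avg{\bm F_A(t)}=-4\pi G^2m_A\sum_Bm_B
\int_0^\infty\frac{\dd\tau}{\tau}\,\bm g(\bm V_{AB},2\mu\tau),
\label{eq:force-exact}
\end{equation}
where
\begin{equation}
\bm g(\bm V,b)=-\bm\nabla_V\int\frac{\dd^3q}{2\pi^2}\,
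\frac{\ee^{\ii\bm q\cdot\bm V}}{q^2}\,\sinc\!\left(\frac{q^2}{b}\right)
\hat f(q).
\label{eq:g}
\end{equation}
As $b\to\infty$ this tends to $\bm g_\infty=\rho_<(V)\bm V/V^3$, where
$\rho_<(V)$ is the density of modes slower than $V$. At large $\tau$ we have
$\bm g=\OO(1/\tau)$, so the mean force is infrared finite for any $u_\star>0$.

We add and subtract $\theta(\tau-\epsilon)\bm g_\infty$ in
\cref{eq:force-exact}. The difference $\bm g-\theta(\tau-\epsilon)\bm g_\infty$
is concentrated at delays of order the coherence time. Its contribution is
therefore negligible for $B\neq A$, while for $B=A$ we may set
$\bm V_{AA}=\dot{\bm x}_A(t)$ (Appendix~\ref{app:force}). The remaining
integrals are
\begin{align}
\int_0^\infty\frac{\dd\tau}{\tau}
\left[\sinc\frac{q^2}{2\mu\tau}-\theta(\tau-\epsilon)\right]
&=1-\gamma-\ln\frac{q^2}{2\mu\epsilon},\nonumber\\
\int\frac{\dd^3q}{2\pi^2}\,\ee^{\ii\bm q\cdot\bm V}\,\frac{\ln q}{q^2}
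&=-\frac{\ln V+\gamma}{V}.
\end{align}
Writing $\bm c=\dot{\bm x}_A(t)-\bm u$ and taking the gradient, we obtain
\begin{align}
\avg{\bm F_A}={}&-4\pi G^2m_A\lim_{\epsilon\to0}\bigg\{\nonumber\\
&m_A\int\dd^3u\,f(u)\,\frac{\bm c}{c^3}
\left[\ln(2\mu c^2\epsilon)+\gamma-1\right]\nonumber\\
&+\sum_Bm_B\int_\epsilon^\infty\dd\tau\,
\frac{\tau\,\bm r_{AB}}{r_{AB}^3}\,
\rho_<\!\left(\frac{r_{AB}}{\tau}\right)\bigg\}.
\label{eq:force}
\end{align}
The error is $\OO(\zeta^{-1})$ in units of $G^2M^2\bar\rho/v^2$.

The dependence on $\epsilon$ cancels between the two terms. The last line is the
retarded force of a classical collisionless medium (see, e.g.,
Ref.~\cite{Nelson}), and contains all the memory of the orbit. All dependence on
$\mu$ is in the local term, whose constant $\gamma-1$ agrees with the
straight-line result of Ref.~\cite{Hui} at distance $c\epsilon$.

\Cref{eq:force} also provides an independent check of \cref{eq:case15}. For a
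circular binary with $u_\star\gg v$, the local and $B=A$ terms contribute
$\ln(2\mu u_f^2/\Omega)$ to $\PP/\Gamma\mr v^2$. The $B\neq A$ terms contribute
$\ln(\Omega a/u_f)+\gamma-\frac43$. Their sum is $\ln\Lambda$ at $e=0$.

% ==================================================================
\section{Discussion and conclusions}
\label{sec:conclusion}

We have evaluated the mean flux from an eccentric binary in each of the eight
hierarchies of Ref.~\cite{MWG}. Three formulas suffice: \cref{eq:long} for a
multipolar source, \cref{eq:short} for short wavelengths in a slow medium, and
\cref{eq:kinetic} for a fast medium. None contains an adjustable cutoff.

The Coulomb logarithm ends at long distances for different reasons in the two
limits. In a slow medium it ends because the orbital spectrum is discrete, and
the two bodies dissipate independently. In a fast medium it ends because their
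contributions cancel at wavelengths longer than the separation. The logarithm is
then larger at apocenter than at pericenter, and the eccentricity grows.

Our error bounds refer to linear response about a homogeneous background. They
are not uniform as $e\to1$ or $m_2/m_1\to0$, and we have not sought the best
exponent $\delta$. The model itself has a limited range. In a fast medium,
linear response requires $GM\mu\ll u_\star$, which is automatic in cases 1 and 2
and restricts case 5. As discussed in Ref.~\cite{MWG}, a self-gravitating binary
with $\zeta\gg1$ is larger than its gravitational Bohr radius and strongly
distorts a slow medium. For such a system, \cref{sec:short,sec:force} give the
homogeneous-medium answer, and a realistic prediction needs Coulomb
wavefunctions as in Refs.~\cite{TSB,Tomaselli}.

We have treated only the ensemble mean of the induced wake. Its variance in the
kinetic regimes remains open. The direct force of the background granules
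produces an additional drift and diffusion of the orbital
elements~\cite{BarOr,Caputo}, which can exceed the friction.
\Cref{eq:kinetic,eq:edot} supply the dissipative drift to be added to such a
Fokker--Planck description.

% ==================================================================
\appendix

\section{Master formulas}
\label{app:master}

The binary potential has harmonics $\Phi_n=-4\pi G\Sorb_n/p^2$. We solve
$\ii\partial_t\psi=(-\nabla^2/2\mu+\mu\Phi)\psi$ to first order about each plane
wave and average over the ensemble. This gives
$\avg{\delta\rho}=\chi\Phi$, with the standard response~\cite{MWG}
\begin{equation}
\chi(\omega,p)=\mu\int\dd^3u\,f(u)\sum_\pm
\frac{\pm1}{\omega-\bm p\cdot\bm u\mp E_p+\ii0},
\end{equation}
where $E_p=p^2/2\mu$. Isotropy implies
$\int\dd^3u\,f\,\delta(s-\hat{\bm p}\cdot\bm u)
=2\pi\int_{|s|}^\infty uf\,\dd u$. Hence, for $n\geq1$,
\begin{equation}
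-\operatorname{Im}\chi(\omega_n,p)
=\frac{2\pi^2\mu}{p}\int_{|w-\kappa|}^{w+\kappa}\!uf\,\dd u
=2\pi^2w\,f_n(p).
\end{equation}
The medium gains energy at the rate $\int\dd^3x\,\delta\rho\,\partial_t\Phi$.
Averaging over the orbit and combining $\pm n$,
\begin{equation}
\PP=2\sum_{n\geq1}\int\frac{\dd^3p}{(2\pi)^3}\,
(-\operatorname{Im}\chi)\,\omega_n|\Phi_n|^2,
\end{equation}
which is \cref{eq:master}. The torque is
$-\int\dd^3x\,\delta\rho\,\partial_\varphi\Phi$, so $\omega_n$ is replaced by
$-\ii\partial_\varphi$ acting on $\Phi_n$. The static harmonic does not
contribute, because $Z_{-n}=-Z_n$.

In the time domain,
\begin{equation}
\chi(\tau,p)=-\theta(\tau)\,p^2\tau\,\sinc(E_p\tau)\,\hat f(p\tau).
\end{equation}
The wake potential is $\delta\Phi=-4\pi G\,\delta\rho/p^2$, and
$\bm F_A=-m_A\bm\nabla\delta\Phi(\bm x_A)$. The substitution $\bm q=\bm p\tau$
then gives \cref{eq:force-exact}.

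\section{Error estimates}
\label{app:errors}

We use units $a=\Omega=M=1$, so that $\zeta=2\mu$ and $w=n/p$, and we omit the
overall factor $G^2\bar\rho$. The letters $C$ and $c$ denote positive constants,
and $X\asymp Y$ means $cY\leq X\leq CY$.

For $p\geq1$, each derivative of $\Sorb$ with respect to $t$ or $\varphi$ costs
at most a factor $Cp$. For $p\leq1$, all these derivatives are $\OO(p^2)$,
because the dipole vanishes. Parseval's identity and the Cauchy--Schwarz
inequality give, for $l=2,3,4$,
\begin{equation}
\sum_{n\geq1}\left(n^lW_n+n^{l-1}|Z_n|\right)\leq C\min(p^4,p^l).
\label{eq:moments}
\end{equation}

\subsection{Multipolar source}
\label{app:long}

Expand $\Sorb$ through cubic order in $\bm p$. The fourth time derivative of the
remainder is at most $Cp^4$ for all $p$, so its harmonics are at most
$Cp^4/n^4$. The harmonics of the quadratic and cubic terms also decay at least
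as $n^{-4}$, and their product is odd in $\bm p$. Thus
\begin{equation}
\left|W_n-\mr^2Q_np^4/60\right|\leq C(p^6+p^8)/n^8 .
\end{equation}
Put $b=k^2+\mu$. On $\DD_n$ we have $p^2\leq Cnb$. Moreover
$k_+-k_-\asymp\mu n/\sqrt{k^2+\mu n}$, which lies between $c\mu/\sqrt b$ and
$Cn\mu/\sqrt b$. Up to a common factor, the leading term of $\PP_u$ is therefore
at least $cb^{-1/2}$, and the error is at most $Cb^{-1/2}(b+b^2)$. Since
$b^{-1/2}$ decreases with $u$ while $b+b^2$ increases, the average of their
product is at most the product of their averages. The relative error in $\PP$ is
thus at most $C\avg{b+b^2}_f=\OO(\zeta+\lambda_\star^{-2})$.

\subsection{Uniform local limit}
\label{app:local}

We show that there is a $\delta>0$ such that, for large $p$ and all $n\geq1$,
\begin{align}
|U_n-U_n^{\rm loc}|\leq{}&Cp^{-\delta}\nonumber\\
&+C\ln p\sum_A\overline{\theta\!\left(p^{-\delta}-|v_A-w|\right)} .
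\label{eq:lemma}
\end{align}
In this subsection $r$ stands for $r_{AB}$.

\emph{A crude bound.} Each body traces a simple closed curve with nonzero speed.
Its chords are therefore at least $c$ times the elapsed time, taken modulo the
period. If $\tau_0$ minimizes $r$ at fixed $t$, the triangle inequality gives
$r\geq c|\tau-\tau_0|/2$. Since $|\sin pr|/r\leq\min(p,1/r)$,
\begin{equation}
|J_{AB}(t)|\leq C\ln p .
\label{eq:crude}
\end{equation}

\emph{Separated points.} At fixed $t$, the function $r^2$ is analytic and
periodic in $\tau$. It is not constant: that would require a circular orbit
centered at $\bm x_A(t)$, whereas $\bm x_A\neq0$. It is therefore not a
polynomial, and at each $(t,\tau)$ some $\tau$ derivative of order at least
three is nonzero. By compactness there is an $N\geq3$ such that
$\max_{3\leq l\leq N}|\partial_\tau^l(r^2)|\geq c$ everywhere.

Where $r>0$, each term in the Leibniz expansion of $\partial_\tau^l(r\cdot r)$
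with $l\geq3$ contains a derivative of $r$ of order at least two. Since $r$ and
$\partial_\tau r$ are bounded, it follows that
\begin{equation}
\max_{2\leq l\leq N}|\partial_\tau^lr|\geq c'>0 .
\end{equation}
Let $I$ be an interval on which $r\geq\eta$, with $\eta<1$. There
$|\partial_\tau^lr|\leq C\eta^{-N}$ for $l\leq N+1$. We can thus divide $I$ into
$\OO(\eta^{-N})$ pieces, on each of which one fixed derivative of order
$2\leq l\leq N$ has modulus at least $c'/2$.

We now use van der Corput's lemma~\cite{Stein}. It states that if $\vartheta$ is
real and $|\vartheta^{(l)}|\geq\lambda$ on an interval, with $l\geq2$, then
\begin{equation}
\left|\int\ee^{\ii\vartheta}g\,\dd\tau\right|
\leq C_l\lambda^{-1/l}\left(\sup|g|+\int|g'|\,\dd\tau\right).
\end{equation}
Take $\vartheta=pr\pm n\tau$ and $g=1/r$. Derivatives of $\vartheta$ of order
two or more do not involve $n$, which is the source of the uniformity. The
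interval $I$ contributes at most $C\eta^{-N-1}p^{-1/N}$ to $J_{AB}$. We choose
\begin{equation}
\eta=p^{-\alpha},\qquad\alpha=\frac{1}{N(N+2)}\leq\frac1{15}.
\end{equation}
Any interval on which $r\geq c\eta$ then contributes $\OO(\eta)$.

\emph{Different bodies.} Let $P$ be a quadratic polynomial on the orbital plane
whose zero set is the ellipse of body $B$. The two ellipses are distinct, so
$P(\bm x_A)$ is a nonzero trigonometric polynomial of degree at most two in
$\xi$. Its zeros have order at most four. The times at which $\bm x_A$ is within
$\eta$ of the other ellipse therefore have measure $\OO(\eta^{1/4})$. We use
\cref{eq:crude} at those times and the preceding estimate at all others. This
gives $|\overline{J_{AB}}|\leq C\eta^{1/4}\ln p$ for $A\neq B$.

\emph{The same body.} At times with $|v_A-w|<\eta$ we use \cref{eq:crude}.
Suppose instead that $|v_A-w|\geq\eta$. The signed chord
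$\ell(\tau)=\operatorname{sgn}(\tau)\,r$ is smooth near $\tau=0$, with
$\ell=v_A\tau+\OO(\tau^2)$. The integrand of $J_{AA}$ is
$\cos(n\tau)\sin(p\ell)/\ell$. We split the range of $|\tau|$ at
$\tau_1=p^{-2/3}$ and at $\tau_2=c\eta$, with $c$ small.

For $|\tau|<\tau_1$, replacing $\ell$ by $v_A\tau$ changes the integrand by at
most $Cp|\tau|$, and the integral by $\OO(p^{-1/3})$. What remains is
\begin{equation}
\frac{1}{v_A}\sum_\pm\Si\!\left[p\tau_1(v_A\pm w)\right]
=\frac{\pi\,\theta(v_A-w)}{v_A}+\OO\!\left(\frac{1}{p\tau_1\eta}\right),
\end{equation}
where $\Si$ is the sine integral. For $\tau_1<|\tau|<\tau_2$, the phases
$p(\ell\pm w\tau)$ have first derivatives of modulus at least $p\eta/2$ and
second derivatives of order $p$. One integration by parts bounds this range by
$C/(p\tau_1\eta)$. For $|\tau|>\tau_2$ the points are separated, and the
contribution is $\OO(\eta)$.

Since $1/(p\tau_1\eta)=p^{-1/3}/\eta\leq\eta$, all three errors are $\OO(\eta)$.
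This proves \cref{eq:lemma} with $\delta=\alpha/5$.

\subsection{Summation over harmonics}
\label{app:sum}

Consider a shell with $u\leq u_0$, where $u_0$ is a small constant, and put
$\varepsilon=u+\zeta^{-1/2}$. The coherent field is included as $u=0$, for which
$\nu_n$ is a point mass of weight $\frac12$ at $p=\sqrt{2\mu n}$. On $\DD_n$,
\begin{equation}
p\geq k_+-k\geq\frac{n}{u+\sqrt{n/2\mu}}\geq\frac{\sqrt n}{\varepsilon}.
\end{equation}
The first term of \cref{eq:lemma} therefore contributes at most
$C\varepsilon^\delta\sum_nn^{-1-\delta/2}=\OO(\varepsilon^\delta)$ to
\cref{eq:measure}.

In the second term, fix $t$. On its support $w\asymp1$, and $|w-\kappa|\leq u$
then implies $p\asymp\mu$. Thus $|w-v_A|\leq\eta'\equiv C\mu^{-\delta}$. The
harmonic number $n=2\mu w\kappa$ lies within $C\mu(u+\eta')$ of $N_A$, so the
contributing harmonics have $\sum1/n\leq C(u+\eta')$. For each of them, $p=n/w$
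is confined to an interval of length $C\mu\eta'$, on which
$\dd\nu_n/\dd p\leq C/\mu u$. That interval has weight at most
$C\min(1,\eta'/u)$. The product of these bounds is $\OO(\eta')$, so the second
term contributes $\OO(\mu^{-\delta}\ln\mu)$.

In the local term, $n=2\mu w\kappa$ and $|w-\kappa|\leq u$ show that
$\theta(v_A-w)$ equals one throughout $\DD_n$ if $n<2\mu v_A(v_A-u)$. It
vanishes throughout $\DD_n$ if $n>2\mu v_A(v_A+u)$. Hence
\begin{equation}
\sum_n\frac1n\int_{\DD_n}\!\dd\nu_n\,\theta(v_A-w)
=\sum_{n\leq N_A}\frac{h(n/x)}{n}+\OO(\varepsilon).
\end{equation}
Extending the sum of $(h-\frac12)/n$ to infinity costs $\OO(x/N_A)=\OO(u^2)$.
This establishes \cref{eq:short} for the shell, with error
$\OO(\varepsilon^\delta)$.

It remains to bound the modes with $u>u_0$. For them
$f\leq C_mu_\star^m/(1+u)$ for every $m$. Their contribution to $f_n$ is at most
$Cu_\star^m$. It is also at most $Cu_\star^m(1+w)/\kappa$, as one sees by
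treating $w<\kappa/2$ and $w\geq\kappa/2$ separately. We use the first bound for
$p<\mu$ and the second for $p>\mu$. By \cref{eq:moments}, these modes contribute
$\OO(u_\star^m\ln\mu)$ to \cref{eq:master}. Their share of the leading term of
\cref{eq:short} obeys the same bound, because the series in \cref{eq:Delta} is
at most $C\ln(2+x)$ for each shell. Averaging over $u$ and halving $\delta$
gives \cref{eq:R}.

\subsection{Fast medium}
\label{app:kinetic}

Let $k_\star=\mu u_\star$. The function $f_n$ is a mean of $f$ over speeds
within $w$ of $\kappa$, so
\begin{equation}
\frac{|f_n-f(\kappa)|}{f(0)}\leq
C\min\left(\frac{w}{u_\star},\;\frac{wu_\star+w^2}{\kappa^2}\right).
\end{equation}
The first bound follows from $|f'|\leq Cf(0)/u_\star$. The second follows from
$|f'|\leq Cf(0)u_\star/u^2$ if $w<\kappa/2$, and from the boundedness of $f$
otherwise. We use them for $p<k_\star$ and $p>k_\star$, respectively. By
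\cref{eq:moments}, the error in $\PP$ or $\TT$ is at most $Cf(0)$ times
\begin{align}
&\frac{1}{u_\star}\int_0^{k_\star}\!\frac{\dd p}{1+p}
+\int_{k_\star}^\infty\!\dd p\,\frac{k_\star^2}{p^2}
\left[\frac{1}{u_\star(1+p)}+\frac{1}{u_\star^2p}\right]\nonumber\\
&\qquad\leq\frac{2\ln(1+k_\star)}{u_\star}+\frac{1}{2u_\star^2}.
\end{align}
Since $\Xi\asymp\min(X^2,1)$, the leading terms are
$\asymp f(0)\ln(1+k_\star^2)$. With $\beta=1/(u_\star k_\star)$, the relative
error is $\OO(u_\star^{-1}+\beta)$.

\subsection{Instantaneous force}
\label{app:force}

Here $f$ is fixed. The angular integral in \cref{eq:g} gives
\begin{equation}
\bm g(\bm V,b)=\frac{2\hat{\bm V}}{\pi}\int_0^\infty\dd q\,q\,j_1(qV)\,
\sinc(q^2/b)\,\hat f(q),
\end{equation}
where $j_1$ is a spherical Bessel function. Take $\epsilon<1/\mu$, and let
$\bm d(\bm V,\tau)=\bm g(\bm V,2\mu\tau)
-\theta(\tau-\epsilon)\bm g_\infty(\bm V)$. We have $|j_1(y)|\leq C/y$ and
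$|\sinc y-1|\leq\min(2,y^2)$, and $\hat f$ decreases rapidly. It follows that
\begin{equation}
V|\bm d|+|\bm\nabla_V\bm d|\leq C\min\!\left[1,(\mu\tau)^{-2}\right],
\end{equation}
and $|\bm d|$ obeys the same bound.

For $B=A$ we have $|\bm V_{AA}-\dot{\bm x}_A|\leq C\tau$. For $B\neq A$ we have
$\min(1,1/V_{AB})\leq C\tau$, because the bodies never collide. Each of the two
approximations made in \cref{sec:force} therefore costs at most
\begin{equation}
C\int_0^\infty\dd\tau\,\min\!\left[1,(\mu\tau)^{-2}\right]=\OO(\zeta^{-1}),
\end{equation}
uniformly in $\epsilon$ and $t$.

% ==================================================================
\end{document}
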